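# Exact Order of the Correct Decoding Probability above the Capacity of Classical-Quantum Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest probability of correct decoding is determined up to a constant factor for every finite classical-quantum channel, and hence every discrete memoryless channel, at every rate above capacity. No symmetry or composition hypothesis is made. Where the strong converse exponent has slope $s<1$, the prefactor is either $n^{-1/2+js/4}$ with $j\in\{0,\pm1,\pm2\}$ or $n^{-1/2}(\ln n)^s$, according to a single-letter criterion. Achievability rests on a one-shot theorem: for every quantum channel, with or without entanglement assistance, the meta-converse exceeds the optimal probability of correct decoding by a factor of at most two.

## I. Introduction

Wolfowitz [1] showed that the probability of correct decoding $P_c$ vanishes at rates $R$ above the capacity of a discrete memoryless channel (DMC). Arimoto [2] proved $P_c\le e^{-nE_{sc}(R)}$, and Dueck and Körner [3] showed that this exponent is exact. For classical-quantum (cq) channels, the strong converse is due to Ogawa and Nagaoka [4] and Winter [5]. The exponent was bounded by Wilde, Winter and Yang [6] and determined by Mosonyi and Ogawa [7]. At high rates it has slope one; see Joudeh and Tan [8] for this regime on DMCs.

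Less is known about the factor multiplying the exponential. For constant composition codes on classical channels, Cheng and Nakiboğlu [9] proved
$$P_c\le A\,n^{-(1-s)/2}e^{-nE_{sc}},\tag{1}$$
where $E_{sc}$ is the exponent of the composition and $s$ is its slope in the rate. A related bound for symmetric channels is in [10]. The authors of [9] singled out the removal of symmetry hypotheses as the main challenge. They also predicted the prefactor $n^{-1/2}$ for the singular symmetric channels of Altuğ and Wagner [11].

Theorems 2 and 3 below give matching upper and lower bounds for unrestricted codes on all finite cq channels. For $s<1$, the four principal prefactors are as follows, in the terminology of §IV.

| | nonsingular | singular |
|---|---|---|
| commutative | $n^{-(1-s)/2}$ | $n^{-1/2}$ |
| noncommutative | $n^{-1/2}$ | $n^{-(1+s)/2}$ |

The first row shows when the order in (1) is exact, and confirms the prediction of [9] without symmetry. The last entry is the prefactor of pure-state channels. The other orders in the abstract are caused by input letters that good codes use only $O(\sqrt n)$ times.

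For the lower bounds we need to turn the meta-converse [12], [13] into a code at the cost of a constant factor. Barman and Fawzi [14] did this for classical channels, with the factor $1-1/e$, using submodularity. Fawzi, Seif and Szilágyi [15] obtained a factor for cq channels that depends logarithmically on the size of the channel. For entanglement-assisted codes, Oufkir and Berta [16] obtained $1-1/e$ for measurement channels and a dimension-dependent factor in general. At block length $n$ these losses are polynomial, which hides the prefactor. Theorem 1 gives the factor $1/2$ for all channels in both settings.

Our code is greedy, as in [14], and its assisted version uses the position-based encoding of [17]. The asymptotic analysis uses the distributions of Nussbaum and Szkoła [18] and pinching [19]. Sorting compositions by their output deviation on the scale $n^{-1/2}$ is an idea of Tomamichel and Tan [20].

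The model is described in §II, and the one-shot theorem is proved in §III. In §IV we introduce the tilted channel and classify the pairs of channels and rates. In §V we state the asymptotic results and prove all of them except the lower bound for $s<1$, which is in the Appendix. Remaining questions are discussed in §VI.

## II. Model and Notation

Hilbert spaces are finite dimensional, and $\|\cdot\|_\alpha$ is the Schatten norm. Powers and logarithms of a positive operator $V$ are set to zero on its kernel, so $V^0$ is its support projection. A *test* is an operator $0\le T\le 1$, and $\mathbf 1[\cdot]$ denotes a spectral projection.

A cq channel $W$ assigns a state $W_x$ to each input $x$. A code of size $M$ consists of inputs $x_1,\dots,x_M$ and a POVM $\{E_i\}$. We write $P_c(W,M)$ for the supremum of $\frac1M\sum_i\operatorname{tr}W_{x_i}E_i$. In §III the input set is arbitrary, so unassisted coding over any quantum channel is included. For a quantum channel $\mathcal N$ from $A$ to $B$, $P_c^{E}(\mathcal N,M)$ is the corresponding supremum when sender and receiver may share any finite-dimensional state.

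From §IV on, $f\lesssim g$ means $f\le Cg$ for all large $n$, with $C$ depending only on the channel and the rate. We write $f\asymp g$ if also $g\lesssim f$. The letter $c$ denotes positive constants of the same kind, which may change from line to line.

We use three standard results.

* **Berry–Esseen theorem** [21]. The distribution function of a standardized sum of independent variables differs from the Gaussian one by at most a universal constant times the sum of the third absolute central moments divided by the variance to the power $3/2$. In particular, if $n'$ of the terms are uniformly bounded and have variances bounded away from zero, then for every interval $I$ of length $\ell\ge1$,
$$\Pr[\text{sum}\in I]\lesssim \ell/\sqrt{1+n'}.\tag{2}$$
This remains true after each term's distribution is reweighted by a factor bounded above and below.
* **Araki–Lieb–Thirring (ALT) inequality** [22]. For $A,B\ge0$ and $\gamma\ge1$, $\operatorname{tr}(BAB)^\gamma\le\operatorname{tr}B^\gamma A^\gamma B^\gamma$.
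* **Hoffman's bound** [23]. The distance from a point to a nonempty polyhedron is at most a constant times its total violation of the defining linear constraints.

## III. Hypothesis Testing Problem and the Meta-Converse

**Definition 1.** The *meta-converse* $P_{mc}(W,M)$ is the supremum of $\mathbf E\operatorname{tr}W_xT$ over finitely valued random pairs $(x,T)$ of an input and a test with $\mathbf E\,T\le 1/M$. Similarly, $P^{E}_{mc}(\mathcal N,M)$ is the supremum of $\operatorname{tr}[(\mathrm{id}\otimes\mathcal N)(\psi)T]$ over states $\psi_{FA}$ and tests $T_{FB}$ with $\operatorname{tr}_F[(\psi_F\otimes1)T]\le1/M$.

**Theorem 1.** *For every cq channel $W$ and all positive integers $M,L$,*
$$P_c(W,L)\ge\frac{M}{M+L}\,P_{mc}(W,M).$$
*Furthermore,*
$$\tfrac12P_{mc}(W,M)\le P_c(W,M)\le P_{mc}(W,M).$$
*The same inequalities hold between $P_c^E$ and $P^E_{mc}$ for every quantum channel $\mathcal N$.*

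The proof adds one hypothesis at a time, by placing a weak measurement in front of the existing decoder.

**Lemma 1.** *Let $\omega_1,\dots,\omega_{k+1}$ be states, and let $\{E_i\}_{i\le k}$ be a POVM for which $Y=\sum_{i\le k}\omega_iE_i$ is Hermitian. For any test $T$ and $\theta\in[0,1]$, some POVM $\{E_i'\}_{i\le k+1}$ satisfies*
$$\sum_{i\le k+1}\operatorname{tr}\omega_iE_i'\ge\operatorname{tr}Y+\theta(2-\theta)\operatorname{tr}\omega_{k+1}T-2\theta\operatorname{tr}YT.$$

*Proof.* Let $E_i'=(1-\theta T)E_i(1-\theta T)$ for $i\le k$, and let $E'_{k+1}=1-(1-\theta T)^2\ge\theta(2-\theta)T$. The first $k$ terms sum to
$$\operatorname{tr}Y-2\theta\operatorname{tr}YT+\theta^2\sum_i\operatorname{tr}\omega_iTE_iT,$$
and the last sum is nonnegative. ∎

*Proof of Theorem 1.* For the unassisted upper bound, take $(x,T)=(x_i,E_i)$ with $i$ uniform. For the assisted one, let $\psi_i$ be the joint state of the receiver's share and the channel input for message $i$. Take $\psi=\frac1M\sum_i|i\rangle\langle i|\otimes\psi_i$ and $T=\sum_i|i\rangle\langle i|\otimes E_i$. The constraint holds because the state of the receiver's share does not depend on $i$.

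For the lower bound, fix a feasible point in Definition 1 with value $S>0$. We construct codes with $k=1,2,\dots$ messages, each with its optimal decoder. Let $f_k$ be the sum of the success probabilities of the $k$ messages, and let $f_0=0$. For an optimal POVM, the operator $Y$ of Lemma 1 is Hermitian and dominates every $\omega_i$ [24]. Thus $Y\ge0$ and $\operatorname{tr}Y=f_k$. We claim that, for any $\theta\in[0,1]$, a message can be added so that
$$f_{k+1}\ge f_k+\theta(2-\theta)S-2\theta f_k/M.\tag{3}$$
For $k=0$ this holds because $f_1=1$.

Without assistance, add the random codeword $x$ and apply Lemma 1 with its test $T$. Since $\mathbf E\operatorname{tr}YT\le f_k/M$, some realization satisfies (3).

With assistance, append a fresh copy of $\psi_{FA}$ to the shared state. The old messages ignore it, and the new message sends its $A$ part through the channel. Apply Lemma 1 with $T$ acting on $FB$. The operator $Y$ becomes $Y\otimes\psi_F$, and $\operatorname{tr}[(Y\otimes\psi_F)T]\le f_k/M$. This gives (3) again.

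Put $g_k=1-f_k/(MS)$ and choose $\theta=\max\{g_k,0\}$, so that $g_k$ is nonincreasing. If $g_L>0$, then (3) gives $g_{k+1}\le g_k-g_k^2/M$, and hence $1/g_{k+1}\ge1/g_k+1/M$, for all $k<L$. Therefore $g_L\le M/(M+L)$ in every case, which is $f_L/L\ge MS/(M+L)$. ∎

## IV. Rényi Center, Tilted Channel, and the Strong Converse Exponent

From now on the input set $\mathcal X$ is finite. We restrict the output space so that $\sum_aW_a>0$, and denote its dimension by $d_B$. For $s\in[0,1]$ and $\alpha=1/(1-s)$, let
$$G(s)=\inf_{\sigma}\max_{a}\ln\|\sigma^{-s/2}W_a\sigma^{-s/2}\|_\alpha,\qquad E_{sc}(R)=\max_{0\le s\le1}\,[sR-G(s)],\tag{4}$$
where $\sigma$ ranges over invertible states. Here $G(s)/s$ is the sandwiched Rényi capacity of order $\alpha$. It is known that $E_{sc}(R)>0$ when $R$ exceeds the capacity $C$ [6], [7].

Hölder's inequality and the maximally mixed state give $0\le G(s)\le s\ln d_B$. Any $\sigma$ that does at least as well as the maximally mixed state satisfies $W_a\le d_B\,\sigma^s$ for all $a$. So, for $s$ bounded away from zero, $\sigma$ can be confined to a compact set of invertible states. Hence the infimum is attained and $G$ is continuous.

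**Definition 2.** For $s\in(0,1)$ and a state $\sigma$ attaining $G(s)$, the *tilted channel* consists of the states $V_a$ determined by
$$W_a=e^{G(s)-\delta_a}\,\sigma^{s/2}V_a^{1-s}\sigma^{s/2},\qquad\delta_a\ge0.\tag{5}$$
We put $\mathcal X_*=\{a:\delta_a=0\}$ and $D_a=\operatorname{tr}V_a(\ln V_a-\ln\sigma)$.

**Lemma 2.** *If $s$ maximizes $\vartheta-G$ on $(0,1)$ for a smooth function $\vartheta$, then some distribution $p$ on $\mathcal X_*$ satisfies*
$$\sum_ap(a)V_a=\sigma,\qquad\sum_ap(a)D_a=\vartheta'(s).\tag{6}$$

*Proof.* The functions $\psi_a(s,\sigma)=\frac1\alpha\ln\operatorname{tr}(W_a^{1/2}\sigma^{-s}W_a^{1/2})^\alpha$ are smooth, and $(s,\sigma)$ is an interior minimizer of $\max_a\psi_a-\vartheta$. Hence a convex combination $p$ of the gradients of $\psi_a-\vartheta$, $a\in\mathcal X_*$, vanishes.

With $X=\sigma^{-s}$, the differential of $\psi_a$ at fixed $\alpha$ is $\operatorname{tr}[X^{-1/2}V_aX^{-1/2}\,dX]$. The surface $\operatorname{tr}X^{-1/s}=1$ has normal $X^{-1-1/s}$. So $\sum_ap(a)V_a$ is proportional to $\sigma$, and therefore equal to it. At fixed $\sigma$, the derivative of $\psi_a$ in $s$ is the sum of $-\operatorname{tr}V_a\ln\sigma$, from $X$, and $\operatorname{tr}V_a\ln V_a$, from $\alpha$. ∎

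Now fix $R>C$, a maximizer $s\in(0,1)$ in (4), and a state $\sigma$ attaining $G(s)$. Let $\mathcal P$ be the nonempty polytope of distributions on $\mathcal X_*$ that satisfy (6) with $\vartheta'(s)=R$.

**Definition 3.** A letter $a$ is *commuting* if $V_a\sigma=\sigma V_a$. The pair $(W,R)$ is *commutative* if some member of $\mathcal P$ uses only commuting letters. In that case $\mathcal A$ is the set of commuting letters of $\mathcal X_*$. Otherwise $\mathcal A=\mathcal X_*$. Among the members of $\mathcal P$ supported in $\mathcal A$, we fix one, $p$, with the largest support.

**Definition 4.** The pair $(W,R)$ is *singular* if some Hermitian $H$ satisfies
$$HV_a=V_a\ln V_a\tag{7}$$
for all $a$ in the support of $p$. Then $H$ commutes with these $V_a$, hence with $\sigma$, and it is unique by (6). For a singular pair, a letter $a\in\mathcal X$ is *aligned* if it satisfies (7), and its *drift* is $\mu_a=\operatorname{tr}V_a(H-\ln V_a)$.

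Aligned letters have zero drift. Let $U_n$ be given by the first line that applies:
$$U_n=\begin{cases}\sqrt n&\text{the pair is nonsingular, or $\mu_a\ne0$ for some $a\in\mathcal A$,}\\ n^{1/4}&\text{$\mathcal A$ has an unaligned letter, or $\mu_a\neq0$ for some $a\in\mathcal X_*$,}\\ \ln n&\text{$\mathcal X_*$ has an unaligned letter,}\\ 1&\text{otherwise.}\end{cases}\tag{8}$$
Put $\Gamma_n=U_n$ for commutative pairs and $\Gamma_n=U_n/\sqrt n$ for noncommutative pairs. The third line can apply only to commutative pairs.

We next describe the Nussbaum–Szkoła distribution in the form we need. For $x\in\mathcal X^n$, let $W_x$ and $V_x$ be the tensor products, and let $\sigma_n=\sigma^{\otimes n}$ and $\delta(x)=\sum_t\delta_{x_t}$. On the Hilbert–Schmidt space, consider the unit vector $v=V_x^{1/2}$ and the self-adjoint map
$$\xi:X\mapsto X\ln V_x-(\ln\sigma_n)X.$$
Commuting self-adjoint maps are random variables under their joint spectral measure in $v$, which we denote by $\Pr_x$. The variable $\xi$ is a sum of independent finitely valued terms with means $D_{x_t}$. For $f(u)=\int\hat f(t)e^{itu}dt$ and $\gamma\ge0$,
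$$f(\xi)V_x^\gamma=\int\hat f(t)\,\sigma_n^{-it}V_x^{\gamma+it}\,dt.\tag{9}$$
Since $e^{-s\xi/2}v=\sigma_n^{s/2}V_x^{(1-s)/2}$, equation (5) gives
$$\operatorname{tr}W_xT=e^{nG(s)-\delta(x)}\|T^{1/2}e^{-s\xi/2}v\|_2^2.\tag{10}$$

Call a letter *degenerate* if its term in $\xi$ is constant. For such a letter, (10) with $n=1$ and $T=1$ gives
$$D_a\le G(s)/s<R.\tag{11}$$
In particular, $p$ uses a nondegenerate letter.

Write $\xi=\xi_c+\xi_q$ for the contributions of the commuting and noncommuting letters, and let $m(x)$ be the number of the latter. Almost surely, $\xi_c$ equals right multiplication by the sum of $\ln V_{x_t}-\ln\sigma$ over the commuting positions. We therefore represent an event determined by $\xi_c$ as right multiplication by a projection $F$. This projection acts on the commuting positions and commutes with $V_x$ and $\sigma_n$.

For a singular pair, let $\Lambda=H-\ln\sigma$, and let $\Lambda_n$ be its sum over the positions, acting by left multiplication. It commutes with $\xi$, and
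$$Z=\Lambda_n-\xi$$
is a sum of independent terms with means $\mu_{x_t}$. A term vanishes almost surely if and only if its letter is aligned. The distribution of $\Lambda$ in the state $\sigma$ is thus the $p$-average of the single-letter distributions of $\xi$, so it has positive variance.

## V. The Refined Strong Converse and Its Tightness

Let $M=\lceil e^{nR}\rceil$ and $P_c^{(n)}=P_c(W^{\otimes n},M)$.

**Theorem 2.** *Let $W$ be a cq channel with finite input set and finite-dimensional output, and let $R>C$. If some $s\in(0,1)$ attains the maximum in (4), then*
$$P_c^{(n)}\asymp n^{-1/2}\,\Gamma_n^{\,s}\,e^{-nE_{sc}(R)}.$$

**Theorem 3.** *If instead $s=1$ is the only maximizer, then $P_c^{(n)}\asymp e^{-nE_{sc}(R)}$.*

Since $E_{sc}(R)>0$, the value $s=0$ is never a maximizer. The two theorems therefore cover every rate above capacity.

**Remark 1.** Theorem 2 has the following special cases.

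* For a DMC we may take $\sigma$ diagonal, so the pair is commutative. If $W(y|a)$ takes at most one nonzero value for each $y$, which is singularity in the sense of [11], then all of $\mathcal X_*$ is aligned. The prefactor is then $n^{-1/2}$.
* If all outputs have full rank, the pair is nonsingular, because (7) would force $V_a=e^H=\sigma$ and $R=0$. The prefactor is $n^{-(1-s)/2}$ for commutative pairs and $n^{-1/2}$ otherwise.
* If all outputs are pure, then $H=0$ aligns every letter. Commuting letters are degenerate, so the pair is noncommutative. The prefactor is $n^{-(1+s)/2}$.

**Remark 2.** Both middle lines of (8) occur. Take the binary erasure channel with erasure probability $1/2$, split the erasure into two equally likely symbols, and choose a rate with $s<1/2$. Adding a letter $e^{G(s)}\sigma^{s/2}V^{1-s}\sigma^{s/2}$ of unit trace leaves $(s,\sigma)$ optimal. Obtain $V$ from $V_0$ by moving a small weight $\eta$ from output $0$ to output $1$, and a signed weight $t$ from output $0$ equally to the erasures. Then add either an imbalance $\theta$ between the erasures, or a real off-diagonal entry $\theta$ between output $0$ and one erasure.

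The drift is concave in $(t,\theta)$. To leading order it is $\eta\ln(1/\eta)$ minus a positive definite quadratic form in $(t,\theta)$. So it vanishes on a closed curve at distance of order $\sqrt{\eta\ln(1/\eta)}$ from the origin. The trace is $1+c_1t+O(\eta^{1-s}+t^2+\theta^2)$ with $c_1\ne0$, so it equals one at a point of this curve with $\theta\ne0$. No member of $\mathcal P$ can use the new letter, which is unaligned. The imbalance gives $U_n=n^{1/4}$, and the off-diagonal entry gives $U_n=\ln n$.

To prove the upper bound we sort the codewords. For $x$ of composition $q$, let $b(x)$ be the number of letters outside $\mathcal X_*$, and let
$$r_1(x)=\sqrt n\,\Big\|\sum_aq(a)V_a-\sigma\Big\|_2,\qquad r_2(x)=\sqrt n\,\Big|\sum_aq(a)D_a-R\Big|,$$
$$z(x)=1+\lfloor b(x)+r_1(x)+r_2(x)\rfloor.$$
For a singular pair, let $k(x)$ be the number of unaligned letters and $\mu(x)=\sum_t\mu_{x_t}$.

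**Lemma 3.** *Let $|\ln N-nR|\le\sqrt n$, $1\le k\le n$ and $1\le m\le n+1$. Let $\mathcal C$ be a family of at most $N$ words with $z(x)=z$ and $1+m(x)\ge m$. If $k<n$, assume also that the pair is singular and that, for some $\mu$, all words of $\mathcal C$ satisfy $k(x)\le k$ and $|\mu(x)-\mu|\le\sqrt k$. Then all tests with $\sum_{x\in\mathcal C}T_x\le1$ satisfy*
$$\sum_{x\in\mathcal C}\operatorname{tr}W_xT_x\lesssim e^{-cz}\,n^{-1/2}e^{nG(s)}N^{1-s}(k/m)^{s/2}.$$

*Proof.* Let $n'$ be the number of nondegenerate letters of $x$. By (11), either $n'\gtrsim n$ or $r_2(x)\gtrsim\sqrt n$. In both cases
$$(1+n')^{-1/2}\lesssim z\,n^{-1/2}.\tag{12}$$
Put $\zeta=(z-1)/3$ and $d=\ln N-\frac12\ln(k/m)$, so that $|d-nR|\le2\sqrt n$. By splitting $\mathcal C$ into three families, we may assume that $b\ge\zeta$ throughout, or $r_2\ge\zeta$ throughout, or $r_1\ge\zeta>0$ throughout.

*Step 1: decomposition.* For Hermitian $g$, let $O_g$ be $n^{-1/2}$ times the sum of $g-\operatorname{tr}\sigma g$ over the positions. Let $K$ be the uniform average of $e^{O_g}$ over the sphere $\|g\|_2=1$. It commutes with $U^{\otimes n}$ whenever the unitary $U$ commutes with $\sigma$. Hence it commutes with $\sigma_n$ and $\Lambda_n$. Put $\Theta_1=\mathbf 1[K>e^{\zeta/4}]$ for the third family and $\Theta_1=0$ for the others, and put $\Theta_0=1-\Theta_1$.

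For $u\in\mathbb R$ and $i,j\in\mathbb Z$, let $Q_i$ and $F_j$ be the projections of the events
$$\Big\lfloor\frac{\Lambda_n-d-u-\mu}{\sqrt k}\Big\rfloor=i,\qquad\Big\lfloor\frac{\xi_c+\mathbf E_x\xi_q-d-u}{\sqrt{1+m(x)}}\Big\rfloor=j.$$
If $k=n$, use instead $Q_0=1$ and $Q_i=0$ for $i\ne0$. The projections $Q_i$ and $\Theta_\nu$ act on the left and do not depend on $x$. With $\phi$ the standard Gaussian density, define
$$X_x^{uij\nu}=e^{-\delta(x)/2}\,Q_i\Theta_\nu\,\big[\phi(\xi-d-u)e^{-s\xi/2}v\big]F_j.$$
Integrating over $u$ and summing over $i,j,\nu$ gives $e^{-\delta(x)/2}e^{-s\xi/2}v$. We bound each piece in two ways, in the seminorm
$$\|X\|_T^2=\frac1N\sum_{x\in\mathcal C}\|T_x^{1/2}X_x\|_2^2.$$

*Step 2: a bound of order one.* We claim that
$$\|X^{uij\nu}\|_T^2\lesssim z\,n^{-1/2}e^{-sd}\;e^{-su+|u|/\sqrt n}\,e^{-c(|i|+|j|+(1-\nu)z)}.\tag{13}$$
For $l\in\mathbb Z$, put $w=d+u+l$ and $\mathcal E_l=\{|\xi-w|\le1\}$. Since $T_x\le1$, it suffices to estimate
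$$\|X_x^{uij\nu}\|_2^2\lesssim e^{-s(d+u)-\delta(x)}\sum_le^{-l^2/2}\,{\Pr}_x[\mathcal E_l,Q_i,F_j,\Theta_\nu].\tag{14}$$
Consider the three variables
$$\frac{Z-\mu(x)}{\sqrt k},\qquad\frac{\xi_q-\mathbf E_x\xi_q}{\sqrt{1+m(x)}},\qquad\frac{\xi-\mathbf E_x\xi}{\sqrt n},$$
omitting the first if $k=n$. On the event in (14), their absolute values are at least
$$|i|-|l|-3,\qquad |j|-|l|-2,\qquad r_2(x)-|l|-|u|/\sqrt n-3,$$
respectively. If $Z'$ is any of them, then $\mathbf E_xe^{\pm Z'}\lesssim1$ by Hoeffding's lemma. Tilting by $e^{\pm Z'}$ and applying (2) and (12) gives
$${\Pr}_x[\mathcal E_l,|Z'|\ge\lambda]\lesssim e^{-\lambda}z\,n^{-1/2}.$$
A geometric mean of these bounds, together with $\delta(x)\ge c\,b(x)$, proves (13) except for the third family with $\nu=0$. In that case we include in the geometric mean the further bound
$${\Pr}_x[\mathcal E_l,\Theta_0]\lesssim e^{-\zeta/4}z\,n^{-1/2}.\tag{15}$$

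To prove (15), let $g_0$ be the unit vector in the direction of $\sum_aq(a)V_a-\sigma$, and put
$$h_a(t)=\operatorname{tr}[g\,\sigma^{-it}(V_a-\sigma)\sigma^{it}].$$
For a small constant $\varepsilon$, we have $\sqrt n\sum_aq(a)h_a(t)\ge\zeta/2$ whenever $|t|\le\varepsilon$ and $\|g-g_0\|_2\le\varepsilon$. The inverse is operator convex and operator decreasing. Hence $\Theta_0\le e^{\zeta/4}K^{-1}$ is at most a constant times $e^{\zeta/4}$ times the average of $e^{-O_g}$ over this cap of the sphere.

Let $y=\frac1{2\varepsilon}\int_{-\varepsilon}^\varepsilon e^{it(\xi-w)}v\,dt$. The probability in (15) is at most $2\langle y,\Theta_0y\rangle$. With $\omega=t-t'$, the inner product $\langle e^{it'\xi}v,e^{-O_g}e^{it\xi}v\rangle$ is a product of single-letter factors
$$\varphi_a(\omega)\big[1-n^{-1/2}h_a(t)+O(n^{-1/2}|\omega|+n^{-1})\big],$$
where $\varphi_a$ is the characteristic function of the letter's term in $\xi$. For degenerate letters, $e^{it\xi}$ only changes the phase of $v$, so the error $n^{-1/2}|\omega|$ is absent. The modulus of the product is therefore at most
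$$\exp\big(-\zeta/2-cn'\omega^2+O(\sqrt{n'}\,|\omega|+1)\big).$$
Integrating over $t,t'$ and using (12) proves (15).

*Step 3: a bound of high order.* Fix $\beta\ge2$ with $s'=1-1/\beta>s$. We claim that
$$\|X^{uij\nu}\|_T^2\lesssim z\,n^{-1/2}e^{-sd}\;e^{(s'-s)u}\,e^{-c\nu z}.\tag{16}$$
Let $f(w)=\phi(w)e^{(s'-s)w/2}$, $Q=Q_i\Theta_\nu$ and $Y_x=[f(\xi-d-u)V_x^{1/(2\beta)}]F_j$. Then
$$X_x^{uij\nu}=e^{-\delta(x)/2}e^{(s'-s)(d+u)/2}\,Q\sigma_n^{s'/2}Y_x.$$
The ALT inequality and $T_x^{1/s'}\le T_x$ give $\|T_x^{1/2}Q\sigma_n^{s'/2}\|_{2/s'}^2\le(\operatorname{tr}Q\sigma_nT_x)^{s'}$. By Hölder's inequality and concavity,
$$\|X^{uij\nu}\|_T^2\le e^{(s'-s)(d+u)}\Big(\frac{\operatorname{tr}Q\sigma_n}{N}\Big)^{s'}\max_x\|Y_x\|_{2\beta}^2.\tag{17}$$

We have $\operatorname{tr}Q_i\sigma_n\lesssim\sqrt{k/n}$ by (2). The same bound holds for $\operatorname{tr}Q_i\sigma_ne^{O_g}$. Indeed, in an eigenbasis of $\sigma$ (and of $H$, if $k<n$), the extra factor changes each single-letter weight by a factor $1+O(n^{-1/2})$ and their sum by a factor $1+O(1/n)$. Since $\Theta_1\le e^{-\zeta/4}K$,
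$$\operatorname{tr}Q\sigma_n\lesssim e^{-\nu\zeta/4}\sqrt{k/n}.\tag{18}$$

By (9),
$$\|Y_x\|_{2\beta}^2\le\iint|\hat f(t)\hat f(t')|\,\big\|F_jV_x^{1/(2\beta)}\sigma_n^{i(t-t')}V_x^{1/(2\beta)}F_j\big\|_\beta\,dt\,dt'.$$
The norm factorizes, and the commuting positions contribute $\Pr_x[F_j]^{1/\beta}$. For a noncommuting letter, the ALT inequality gives
$$\|V_a^{1/(2\beta)}\sigma^{i\omega}V_a^{1/(2\beta)}\|_\beta^\beta\le\operatorname{tr}\big[V_a^{1/2}\sigma^{i\omega}V_a^{1/2}\sigma^{-i\omega}\big]\le e^{-c\sin^2(\lambda_a\omega)}$$
for some $\lambda_a\neq0$. The last step holds because $V_a^{1/2}$ has a nonzero entry between distinct eigenspaces of $\sigma$. Some noncommuting letter occurs at least $m(x)/|\mathcal X|$ times, and $|\hat f|$ is Gaussian. Thus
$$\|Y_x\|_{2\beta}^2\lesssim{\Pr}_x[F_j]^{1/\beta}(1+m(x))^{-1/2}.$$
Moreover, $\Pr_x[F_j]\lesssim\sqrt{(1+m(x))/(1+n')}$. This is trivial if $m(x)\ge n'/2$ and follows from (2) otherwise. By (12),
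$$\|Y_x\|^2_{2\beta}\lesssim z\,n^{-(1-s')/2}m^{-s'/2}.$$
Substituting this, (18) and $N=e^d\sqrt{k/m}$ in (17) proves (16).

*Step 4: summation.* Take a weighted geometric mean of (13) and (16) with fixed positive weights. Put nearly all the weight on (13) for $u\ge0$, and on (16) for $u<0$. This gives
$$\|X^{uij\nu}\|_T^2\lesssim n^{-1/2}e^{-sd}e^{-c(|u|+|i|+|j|+z)}.$$
The triangle inequality and (10) complete the proof. ∎

*Proof of Theorem 2.* The lower bound is proved in the Appendix. For the upper bound, we partition a code into $J\le n^{O(1)}$ families $\mathcal C$ to which Lemma 3 applies, and use $N=|\mathcal C|+M/J$ for each. These numbers sum to $2M$, so Hölder's inequality gives
$$P_c^{(n)}\lesssim n^{-1/2}e^{-nE_{sc}(R)}\Big(\sum_{\mathcal C}e^{-cz}\sqrt{k/m}\Big)^s.$$
It suffices to arrange that, for each $z$, the sum of $\sqrt{k/m}$ is $\lesssim z^{2}\Gamma_n$.

Consider a group of words with a common $z$ and with $1+m(x)\ge m$. We can always treat it as one family with $k=n$, at the cost $\sqrt{n/m}$. Suppose the pair is singular, and $k(x)\le k$ and $|\mu(x)|\le\rho$ on the group, where $k\ge1$. Then we can instead cut the range of $\mu(x)$ into intervals of length $\sqrt k$. So such a group costs
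$$\lesssim\min\{\sqrt n,\sqrt k+\rho\}/\sqrt m.\tag{19}$$
Every member of $\mathcal P$ supported in $\mathcal A$ uses only letters of $p$, and these are aligned. Hoffman's bound therefore gives
$$k(x)\lesssim z\sqrt n+\#\{t:x_t\notin\mathcal A\}.\tag{20}$$

*Noncommutative pairs.* By compactness, $m(x)/n+z/\sqrt n$ is bounded away from zero. Hence one group with $m\gtrsim n/z^2$ suffices for each $z$.

* If $U_n=\sqrt n$, take $k=n$.
* If $U_n=n^{1/4}$, the drifts vanish on $\mathcal X_*$. So $\rho\lesssim z$, and $k\lesssim z\sqrt n$ by (20).
* If $U_n=1$, then $k,\rho\lesssim z$.

In each case the cost is $\lesssim z^2U_n/\sqrt n$.

*Commutative pairs.* If $U_n$ is $\sqrt n$ or $1$, use one group with $m=1$ and the same $k$ and $\rho$ as above. Otherwise, form a group $m\le1+m(x)<2m$ for each power of two $m\le n+1$.

* If $U_n=n^{1/4}$, the drifts vanish on $\mathcal A$. So $\rho\lesssim m+z$ and $k\lesssim m+z\sqrt n$. Then (19) is $\lesssim z\min\{\sqrt n,n^{1/4}+m\}/\sqrt m$, whose sum over $m$ is $\lesssim zn^{1/4}$.
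* If $U_n=\ln n$, then $\rho\lesssim z$ and $k\lesssim m+z$. Each of the $O(\ln n)$ groups costs $\lesssim z$. ∎

*Proof of Theorem 3.* The upper bound follows from $W_a\le e^{G(1)}\sigma$, where $\sigma$ attains $G(1)$.

For the lower bound, apply Lemma 2 to $\vartheta(s)=sR+\varepsilon\ln(1-s)$. As $\varepsilon\downarrow0$ the maximizers tend to $1$. Along a subsequence, $p$, $V_a$ and $\sigma$ converge, and the limit of $\sigma$ is invertible. The limits satisfy
$$\sum_ap(a)V_a=\sigma,\qquad\chi:=\sum_ap(a)D_a\le R.$$
For any $\eta>0$, eventually $V_a^{1-s}\ge V_a^\eta$ in (5). Passing to the limit and then letting $\eta\downarrow0$ gives $W_a\ge e^{G(1)}\sigma^{1/2}V_a^0\sigma^{1/2}$ on the support of $p$.

Draw $x$ from $p^{\otimes n}$ and define $\xi$ from these limits. If $\xi$ is almost surely constant, let $f=1$. Otherwise let $f(u)=f_0((u-n\chi)/\sqrt n)$, where $f_0\ge0$ is smooth, nonzero and supported in $[-2,-1]$. By the central limit theorem, $\mathbf Ef(\xi)\gtrsim1$. Put
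$$L_x=M^{-1/2}\sigma_n^{-1/2}f(\xi)v=M^{-1/2}\big(e^{\xi/2}f(\xi)\big)V_x^0,\qquad T_x=L_xL_x^*.$$

In the constant case, $T_x\le1$ and $\mathbf ET_x=1/M$ directly. In the other case, apply (9) to each expression for $L_x$. The second gives $\|L_x\|_\infty\lesssim\sqrt n\,e^{-\sqrt n/2}$, since $\|\hat h\|_1\lesssim\|h\|_1+\|h''\|_1$ for $h(u)=e^{u/2}f(u)$. So $T_x$ is a test for large $n$. The first, with the operator Cauchy–Schwarz inequality and $\mathbf EV_x=\sigma_n$, gives $\mathbf ET_x\le\|\hat f_0\|_1^2/M$. Finally,
$$\operatorname{tr}W_xT_x\ge\frac{e^{nG(1)}}M\|V_x^0f(\xi)v\|_2^2\ge\frac{e^{nG(1)}}M\big(\mathbf E_xf(\xi)\big)^2.$$
Average over $x$, scale the tests down by a constant, and apply Theorem 1. ∎

## VI. Discussion

Entanglement does not change any of these orders on a cq channel. Indeed, any $(\psi,T)$ in Definition 1 yields an unassisted pair of the same value, by conditioning $F$ on the classical input and averaging $T$ in that state.

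We have not determined the limiting constants in Theorems 2 and 3. Unlike (1), these theorems also require finite alphabets and dimensions. For general quantum channels, Theorem 1 reduces the order of the correct decoding probability to that of the meta-converse, which we have not evaluated. The best universal constant in the unassisted part of Theorem 1 lies between $1/2$ and the classical value $1-1/e$ of [14].

## Appendix: A Matching Achievability Result for Theorem 2

We draw $x$ i.i.d. from $p_k=(1-k/n)p+(k/n)\mathbf 1_a$, where $\mathbf 1_a$ is the point mass at $a$. Either $k=0$, or the pair is singular, $a\in\mathcal X_*$ is unaligned, and $k_0\le k\le\sqrt n$ for a large constant $k_0$. Define:

* $\kappa=n$ for nonsingular pairs, and $\kappa=1+k$ for singular pairs.
* $m=n$ for noncommutative pairs. For commutative pairs, $m=1+k$ if $k>0$ and $a$ is noncommuting, and $m=1$ otherwise.
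* $Q=1$ if $k=0$, and $Q=\mathbf 1\big[\Lambda_n-d-k\mu_a\in[\sqrt k,3\sqrt k]\big]$ otherwise.

**Lemma 4.** *If $|d-nR|\le\sqrt n$, there are tests $T_x$ with*
$$\mathbf E\,T_x\lesssim e^{-d}\sqrt{m/\kappa}\;Q,\qquad\mathbf E\operatorname{tr}W_xT_x\gtrsim n^{-1/2}e^{nG(s)-sd}.$$

*Proof. Step 1: two probabilities.* For commutative pairs, let $F_x$ be the projection of the event $|\xi_c+\mathbf E_x\xi_q-d|\le L'\sqrt{1+m(x)}$. For noncommutative pairs, let $F_x=1$. Write $\Pr=\mathbf E\Pr_x$. We claim that, for suitable constants $L$ and $L'$,
$$\Pr\big[\xi\in[d,d+L],Q,F_x\big]\gtrsim n^{-1/2},\qquad\Pr[F_x]\lesssim\sqrt{m/n}.\tag{21}$$

Generate $x$ by flagging each position with probability $k/n$, placing $a$ at the flagged positions, and drawing the other letters from $p$. Then $Z$ depends only on the flagged positions. For commutative pairs, so do $\xi_q$ and $m(x)$.

If $k>0$, then $Z$ has mean $k\mu_a$, variance $\asymp k$, and total third absolute central moment $O(k)$. By the Berry–Esseen theorem, $Z-k\mu_a\in[\sqrt k,2\sqrt k]$ with probability at least a constant $c_0>0$, for all large $k_0$. If $k=0$, omit this event and put $c_0=1$.

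With probability $1-o(1)$, at most $2\sqrt n$ positions are flagged. Condition on such a set of positions and on their outcomes. Then $\xi$ has mean $d+O(\sqrt n)$, and its random part is a sum of at least $n/2$ i.i.d. nonconstant terms. For a large constant $L$, the Berry–Esseen theorem gives conditional probability $\gtrsim n^{-1/2}$ to $\xi\in[d,d+L]$.

For commutative pairs, choose $L'$ by Chebyshev's inequality so that $|\xi_q-\mathbf E_x\xi_q|\le(L'-L)\sqrt{1+m(x)}$ with probability at least $1-c_0/2$. Also take $k_0\ge L^2$. Together these events imply $Q$ and $F_x$, which proves the first bound in (21). The second is trivial for noncommutative pairs. Otherwise it follows from (2), conditionally on the flagged positions, because $1+\mathbf Em(x)\le m$ and more than $n/2$ positions are flagged with probability at most $2n^{-1/2}$.

*Step 2: pinching.* For $j\in\mathbb Z$, let
$$\Pi_j=\mathbf 1[e^j\le\sigma_n<e^{j+1}],\qquad\Phi_{x,j}=\mathbf 1[e^{j+d}\le V_x\le e^{j+d+L+1}],$$
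$$B_x=\sum_j\Pi_j\Phi_{x,j}F_x\Pi_j,\qquad\bar B=\mathbf EB_x.$$
The functional $\tau(X)=\sum_je^j\operatorname{tr}\Pi_jX$ is a trace on the operators that commute with all $\Pi_j$. On the range of $\Phi_{x,j}$, the operator $V_x$ is within a constant factor of $e^{j+d}$. The $j$-th block of $B_x$ has rank at most $\operatorname{tr}\Phi_{x,j}F_x$. Hence (21) gives
$$\tau(Q\bar B)\ge2\Delta\ \text{ for some }\Delta\asymp e^{-d}n^{-1/2},\qquad\mathbf E\,\tau(B_x^0)\lesssim\Delta\sqrt m.\tag{22}$$

*Step 3: the second moment.* We claim that
$$\tau(\bar B^2)\lesssim e^{-2d}/\sqrt{n\kappa}.\tag{23}$$
Take a Schwartz function $f\ge0$ with $f\ge1$ on $[0,L+1]$ and $\hat f$ supported in $[-\varepsilon,\varepsilon]$, for a small constant $\varepsilon$. Put
$$A(j)=\mathbf E[V_xf(\ln V_x-j-d)],\qquad A'(j)=\sigma_n^{-1/2}f(\ln\sigma_n-j).$$
Then $\Pi_j\bar B\le e^{-j-d}\Pi_jA(j)\Pi_j$ and $\Pi_j\le e^{(j+1)/2}A'(j)$. Since $\operatorname{tr}XAYA$ is monotone in positive $X$ and $Y$,
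$$\tau(\bar B^2)\le e^{1-2d}\sum_j\operatorname{tr}[A'(j)A(j)A'(j)A(j)].$$
As a function of real $j$, the summand has Fourier support in $[-4\varepsilon,4\varepsilon]$. By Poisson summation, the sum equals the integral. Expand the four copies of $f$, and put $\Xi(t)=\sum_{a'}p_k(a')V_{a'}^{1+it}$. We obtain
$$\tau(\bar B^2)\lesssim e^{-2d}\int_{[-\varepsilon,\varepsilon]^3}|g|^n\,dt\,dt'\,du,\qquad g=\operatorname{tr}\big[\sigma^{-1/2+iu}\,\Xi(t)\,\sigma^{-1/2+iu'}\,\Xi(t')\big],$$
where $u'=-t-t'-u$.

Suppose the pair is nonsingular. Write $\Xi(t)=\sum_\ell e^{it\ell}\Xi_\ell$, where $\Xi_\ell\ge0$ collects the parts of the $V_{a'}$ with eigenvalue $e^\ell$. Then $\sum_\ell\Xi_\ell=\sigma$. By Cauchy–Schwarz, $|g|^2\le h(t)h(t')$, where
$$h(t)=\|\sigma^{-1/4}\Xi(t)\sigma^{-1/4}\|_2^2=\sum_{\ell,\ell'}\operatorname{tr}[\sigma^{-1/2}\Xi_\ell\sigma^{-1/2}\Xi_{\ell'}]\cos t(\ell-\ell').$$
The weights are nonnegative and sum to one.

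Some weight with $\ell\ne\ell'$ is positive. Otherwise $\Xi_\ell\sigma^{-1/2}\Xi_{\ell'}=0$ for all $\ell\ne\ell'$, so $\Xi_\ell\sigma^{1/2}=\Xi_\ell\sigma^{-1/2}\Xi_\ell$ would be Hermitian. The $\Xi_\ell$ would then commute with $\sigma$ and have orthogonal supports, and $H=\sum_\ell\ell\,\Xi_\ell^0$ would satisfy (7). Therefore $h(t)\le e^{-ct^2}$ for $|t|\le\varepsilon$, and the integral is $\lesssim1/n$.

Suppose the pair is singular. Then $\Xi(t)=(1-\frac kn)\sigma e^{itH}+\frac knV_a^{1+it}$. Put $\omega=t+t'$. The term of $g$ without $V_a$ is $(1-\frac kn)^2\operatorname{tr}\sigma e^{i\omega\Lambda}$. The two terms containing $V_a$ once are $\frac kn(1-\frac kn)$ times $\operatorname{tr}[V_a^{1+it}e^{-itH}e^{i\omega\Lambda}]$ and the same expression with $t'$. Since $\operatorname{tr}V_a^{1+it}e^{-itH}=\mathbf E_ae^{-itZ}$ and $k\le\sqrt n$,
$$g=\big(\operatorname{tr}\sigma e^{i\omega\Lambda}\big)\Big[1-\frac{2k}n\,\mathbf E_a(1-\cos tZ)+O(n^{-1/2}|\omega|+n^{-1})\Big].$$
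Now $\Lambda$ has positive variance in $\sigma$, and $a$ is unaligned if $k>0$. So $|g|^n\lesssim e^{-cn\omega^2-ckt^2}$, and the integral is $\lesssim1/\sqrt{n(1+k)}$. This proves (23).

*Step 4: the tests.* Let
$$\lambda_1=\frac{\tau(\bar B^2)}{\Delta}\lesssim\frac{e^{-d}}{\sqrt\kappa},\qquad\lambda_2=\frac{\Delta}{2\,\mathbf E\tau(B_x^0)}\gtrsim\frac1{\sqrt m}.$$
The projection $\Theta=\mathbf 1[0<Q\bar BQ\le\lambda_1]$ satisfies $\Theta\le Q$ and
$$\tau(\Theta\bar B)\ge2\Delta-\tau(\bar B^2)/\lambda_1=\Delta.$$
Put $T_x'=\mathbf 1[\Theta B_x\Theta>\lambda_2]$. Compression by $\Theta$ does not increase the rank of any block, so
$$\mathbf E\,T'_x\le\frac{\lambda_1}{\lambda_2}Q,\qquad\mathbf E\,\tau(T_x'B_x)\ge\Delta-\lambda_2\,\mathbf E\tau(B_x^0)=\frac\Delta2.$$
Finally let $T_x=\Omega T_x'\Omega$, where $\Omega=\sum_je^{sj/2}\sigma_n^{-s/2}\Pi_j\le1$. Since $\Omega$ commutes with $Q$, the first assertion of the lemma holds. All letters used lie in $\mathcal X_*$, so (5) gives
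$$\operatorname{tr}W_xT_x=e^{nG(s)}\sum_je^{sj}\operatorname{tr}[\Pi_jT_x'V_x^{1-s}]\ge e^{nG(s)+(1-s)d}\,\tau(T_x'B_x).$$
Averaging over $x$ proves the second assertion. ∎

*Proof of the lower bound in Theorem 2.* Take $d=\ln(M/\Gamma_n)$. We choose $J$ values of $k$ whose projections $Q$ are mutually orthogonal, using the first row that applies.

| Condition | Values of $k$ | Order of $J$ |
|---|---|---|
| nonsingular | $0$ | $1$ |
| some $a\in\mathcal A$ has $\mu_a\ne0$ | the grid described below | $n^{1/4}$ |
| some $a\in\mathcal A$ is unaligned | $\sqrt n$ | $1$ |
| some $a\in\mathcal X_*\setminus\mathcal A$ has $\mu_a\ne0$ | the grid described below | $n^{1/4}$ |
| some $a\in\mathcal X_*\setminus\mathcal A$ is unaligned | $16^ik_0\le\sqrt n$, $i\ge0$ | $\ln n$ |
| otherwise | $0$ | $1$ |

The grid lies in $[\sqrt n/2,\sqrt n]$ and has spacing $4n^{1/4}/|\mu_a|$, so the intervals $k\mu_a+[\sqrt k,3\sqrt k]$ are disjoint. In the fifth row they are disjoint because $\mu_a=0$. In every row,
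$$J\sqrt{\kappa/m}\asymp\Gamma_n.$$

Choose one of the $J$ values uniformly, and then draw $(x,T_x)$ as in Lemma 4. By orthogonality,
$$\mathbf E\,T_x\lesssim\frac{e^{-d}}{\Gamma_n}=\frac1M,\qquad\mathbf E\operatorname{tr}W_xT_x\gtrsim n^{-1/2}\,\Gamma_n^{\,s}\,e^{-nE_{sc}(R)}.$$
After the tests are scaled down by a constant, this pair is feasible in Definition 1. Theorem 1 converts it into a code. ∎
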